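\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont,cite,microtype,hyperref}
\hypersetup{colorlinks,breaklinks,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{A short proof that no rank strategy is globally optimal for six or more experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

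\begin{document}
\maketitle
\begin{abstract}
Calder and Drenska recently showed that, in the continuum limit of prediction with expert advice, the adversary has no globally optimal strategy that is constant in rank order once there are at least six experts. We give a short proof of their theorem, for geometric stopping and for a finite horizon. It rests on a Liouville theorem for permutation invariant solutions of a degenerate Bellman equation. Applied at the origin, this shows that such a strategy must split the experts as evenly as possible. Applied where one expert leads and the others are tied, it shows that the leader's group has at most two members. The five-expert solution is not used.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:introduction}

In prediction with expert advice, which goes back to Hannan~\cite{hannan} and Cover~\cite{cover}, a player follows one of $n$ experts in each round while an adversary decides which experts gain. The player wants to finish close to the best expert. Play ends either at a known time or at a geometrically distributed one. For the second rule, Gravin, Peres and Sivan~\cite{gps} found the optimal strategies with three experts. Their adversary, called COMB, separates the odd ranks from the even ranks and tosses a fair coin to decide which group advances. They conjectured that it remains asymptotically optimal for all $n$.

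Drenska and Kohn~\cite{dk} proved that the rescaled values of long games converge to viscosity solutions of Bellman equations. Under geometric stopping the limit solves
\[
 u_n-\frac12\max_{\v\in\{0,1\}^n}\v^TD^2u_n\,\v=\max_ix_i\quad\text{on }\R^n,
\]
and a maximizing $\v$ tells the adversary how to divide the experts into two groups. One calls $\v$ globally optimal if it is a maximizer throughout the sector $x_1>\cdots>x_n$, so that the division depends on the ranks alone. Bayraktar, Ekren and Y.~Zhang~\cite{bez} proved that COMB has this property for $n=4$, and Bayraktar, Ekren and X.~Zhang~\cite{bezfinite} did so for a finite horizon.

Computations by Chase~\cite{chase} and by Calder, Drenska and Mosaphir~\cite{cdm} indicated that COMB fails for $n=5$, and the latter authors conjectured that every direction fails for $n\geq6$. The five-expert problem was solved by Calder and Drenska~\cite{cdfive,cdfinite} and, for geometric stopping, independently by Bayraktar, Ekren and Kolliopoulos~\cite{bek}; the direction $10100$ is globally optimal. Calder and Drenska~\cite{cd} then proved the conjecture for $n\geq6$. Their proof, the only earlier one we know of, computes the exact asymptotics of $u_n$ when one expert is far ahead and combines them with the five-expert solution to reduce to the direction $1010\cdots0$. That direction is excluded by solving a system of boundary trace equations, and a Laplace transform carries the result to the finite horizon.

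In this paper we replace all of these steps by one Liouville theorem. If $u_n$ were $C^2$, its Hessian at a point where several experts are tied would be invariant under permutations of those experts, and comparing directions there would be elementary algebra. Only $C^{1,1}$ regularity is known. The Liouville theorem shows that blow-ups of $u_n$ at such points have enough symmetry for the same algebra to work. We use it twice to count the experts in the leader's group, and the two counts are incompatible for $n\geq6$.

Beyond standard real analysis, the proof uses the control representation of the value functions and Ishii's theorem~\cite{ishii} on weak solutions of linear equations. Both are stated in Section~\ref{sec:basic}. No result of~\cite{cd,cdfive,cdfinite,bek} is assumed, and the ideas we borrow are listed in Remark~\ref{rem:credit}. We do not recover the additional results of~\cite{cd}, such as the one-leader profile, uniqueness for five experts, and the bounds on $u_n(0)$.

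Section~\ref{sec:main} contains the statements and Section~\ref{sec:basic} the preliminaries. The Liouville theorem is proved in Section~\ref{sec:liouville}. Section~\ref{sec:non} deduces nonexistence for geometric stopping, and Section~\ref{sec:finite} gives the few extra lines needed for a finite horizon.

\section{Main results}\label{sec:main}

Let $n\geq2$, $\phi_n(x)=\max_ix_i$, $D_\v^2u=\v^TD^2u\,\v$, and $S=\{x_1>\cdots>x_n\}$. The geometric value $u_n$ is the unique viscosity solution, of at most linear growth, of
\begin{equation}\label{eq:pde}
 u_n-\frac12\max_{\v\in\{0,1\}^n}D_\v^2u_n=\phi_n\quad\text{on }\R^n.
\end{equation}
As in~\cite{cd}, global optimality of $\v\in\{0,1\}^n$ is understood to entail that
\begin{equation}\label{eq:fixed}
 u_n-\frac12D_\v^2u_n=x_1\quad\text{on }S
\end{equation}
in the viscosity sense. We write $\ell(\v)=\#\{i:v_i=v_1\}$ for the size of the leader's group, and $\V_k^m$ for the set of vectors in $\{0,1\}^m$ with exactly $k$ ones. Our tool is the following.

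\begin{theorem}[Liouville theorem]\label{thm:liouville}
Let $0<k<m$ and $A\in\R$. Let $w:\R^m\to\R$ be permutation invariant, with Lipschitz gradient, and suppose that
\[
 \max_{\v\in\V_k^m}D_\v^2w=A\quad\text{almost everywhere}.
\]
Then $D_\v^2w=A$ almost everywhere, for every $\v\in\V_k^m$.
\end{theorem}

It yields two constraints on a globally optimal direction.

\begin{theorem}[The size of the leader's group]\label{thm:count}
If $\v$ satisfies \eqref{eq:fixed}, then
\[
 |n-2\ell(\v)|\leq1\qquad\text{and}\qquad\ell(\v)\leq2.
\]
\end{theorem}

Together these give $n\leq2\ell(\v)+1\leq5$, which proves~\cite[Theorem~2.7]{cd}.

\begin{theorem}[Nonexistence for six or more experts]\label{thm:non}
If $n\geq6$, then \eqref{eq:fixed} fails for every $\v\in\{0,1\}^n$. Thus no direction is globally optimal for geometric stopping.
\end{theorem}

The finite-horizon value $U_n(\tau,x)$, with $\tau$ the remaining time, is the viscosity solution of at most linear growth of
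\begin{equation}\label{eq:parabolic}
 \partial_\tau U_n=\frac12\max_{\v\in\{0,1\}^n}D_\v^2U_n\quad\text{on }(0,\infty)\times\R^n,\qquad U_n(0,\cdot)=\phi_n.
\end{equation}
By Section~\ref{sec:basic}, for $\tau>0$ it is $C^1$ in $(\tau,x)$ and locally $C^{1,1}$ in $x$. The next statement is~\cite[Theorem~2.10]{cd}.

\begin{theorem}[Finite horizon]\label{thm:finite}
If $n\geq6$, then no $\v\in\{0,1\}^n$ satisfies
\begin{equation}\label{eq:parfixed}
 \partial_\tau U_n=\frac12D_\v^2U_n
\end{equation}
on $I\times S$, in the viscosity or the distributional sense, for a nonempty open interval $I\subseteq(0,\infty)$. Nor does any $\v$ satisfy \eqref{eq:parfixed} almost everywhere in $S$ at a single time $\tau>0$. In particular, the conclusion persists when $\v$ may depend on $\tau$.
\end{theorem}

\begin{remark}[Relation to earlier work]\label{rem:credit}
The bound $\ell(\v)\leq2$ is~\cite[Theorem~2.6]{cd}, and the plan of examining both the origin and the one-leader regime comes from that paper. Calder and Drenska also point out in~\cite[Remark~5.6]{cd} that a Hessian at the origin would exclude $1010\cdots0$ at once. Our Proposition~\ref{prop:reg} follows their derivation of $C^{1,1}$ regularity from convexity and their use of self-similarity~\cite[Proposition~3.2, Remark~6.4]{cd}.

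The proof of Theorem~\ref{thm:liouville} uses the principle behind the Evans--Krylov theorem~\cite{evans,krylov,cs}: pure second derivatives of a solution of a convex equation obey a one-sided maximum principle, and several of them should be studied together. The Harnack inequality used in that theory is unavailable for our degenerate operator, and reflection symmetry takes its place. This step, and its use in the prediction problem, appear to be new.
\end{remark}

\section{Preliminaries}\label{sec:basic}

\subsection{The control representation}

Let $W$ be a scalar Brownian motion and $X_t=x+\int_0^t\alpha_r\,dW_r$, where $\alpha$ is a progressively measurable control with values in $\{0,1\}^n$. The two values have the standard representations
\begin{equation}\label{eq:control}
 u_n(x)=\sup_\alpha\E\int_0^\infty e^{-t}\phi_n(X_t)\,dt,\qquad
 U_n(\tau,x)=\sup_\alpha\E\,\phi_n(X_\tau);
\end{equation}
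see~\cite{fs} and~\cite[Proposition~2.2]{bez}. Brownian scaling gives
\begin{equation}\label{eq:scaling}
 U_n(\tau,x)=\sqrt\tau\,\Theta(x/\sqrt\tau),\qquad\Theta=U_n(1,\cdot).
\end{equation}
We treat both problems at once by letting $(u,\rho)$ stand for either of the pairs
\begin{equation}\label{eq:pairs}
 \bigl(u_n,\;2(u_n-\phi_n)\bigr),\qquad\bigl(\Theta,\;\Theta-x\cdot\nabla\Theta\bigr).
\end{equation}
By \eqref{eq:control}, $u$ inherits from $\phi_n$ that it is convex, Lipschitz and permutation invariant, and that $u(x+t\one)=u(x)+t$. The constant controls $0$ and $e_1$ show that $u\geq\phi_n$ and $u(0)>0$. We set
\[
 g(s)=u(se_1)-s\qquad(s\geq0),
\]
so that $g$ is Lipschitz, $g\geq0$ and $g(0)>0$. A crude bound on the decay of $g$ will suffice.

\begin{lemma}\label{lem:tail}
If $u=u_n$, then $g(s)=O(e^{-\lambda s})$ for every $\lambda\in(0,\sqrt2)$. If $u=\Theta$, then $g(s)\leq(n-1)s^{-1}e^{-s^2/2}$ for $s>0$.
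\end{lemma}

\begin{proof}
Start $X$ at $se_1$ and let $\lambda>0$. For $i\geq2$, the process $X^i-X^1$ is a stochastic integral started at $-s$ whose integrand is bounded by one, so $\E e^{\lambda(X^i_t-X^1_t)}\leq e^{-\lambda s+\lambda^2t/2}$. Since $\E X_t^1=s$ and $y_+\leq e^{\lambda y}/\lambda$,
\[
 \E\,\phi_n(X_t)-s\leq\sum_{i\geq2}\E(X_t^i-X_t^1)_+\leq\frac{n-1}\lambda\,e^{-\lambda s+\lambda^2t/2}.
\]
Integrate against $e^{-t}\,dt$ for the first claim, and take $t=1$, $\lambda=s$ for the second.
\end{proof}

\subsection{Linear inequalities and regularity}

We use the following case of Ishii's theorem~\cite{ishii}. Let $L=-\tr(MD^2)+b\cdot\nabla+c$ have constant coefficients with $M\succeq0$, and let $f$ be locally Lipschitz. Then a continuous function on an open set is a viscosity supersolution (or subsolution) of $Lu=f$ if and only if it is one in the sense of distributions.

\begin{proposition}\label{prop:reg}
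For both pairs in \eqref{eq:pairs}, $u\in C^{1,1}_{\mathrm{loc}}(\R^n)$, $\rho$ is continuous, $\rho(0)>0$, and
\begin{equation}\label{eq:ineq}
 D_\v^2u\leq\rho\quad\text{almost everywhere, for all }\v\in\{0,1\}^n.
\end{equation}
If $\v$ satisfies \eqref{eq:fixed}, or satisfies \eqref{eq:parfixed} in any of the senses of Theorem~\ref{thm:finite}, then for the corresponding pair
\begin{equation}\label{eq:opt}
 D_\v^2u=\rho\quad\text{almost everywhere in }S.
\end{equation}
\end{proposition}

\begin{proof}
A supersolution of \eqref{eq:pde} or \eqref{eq:parabolic} is a supersolution of the linear equation obtained by fixing $\v$, and by Ishii's theorem this holds in distributions. For $u_n$ this is the distributional form of \eqref{eq:ineq}. For $\Theta$ we change variables to $(\tau,y)$ with $y=x/\sqrt\tau$, and \eqref{eq:scaling} gives the identity of distributions
\begin{equation}\label{eq:residual}
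 \partial_\tau U_n-\frac12D_\v^2U_n=\frac1{2\sqrt\tau}\bigl(\rho-D_\v^2\Theta\bigr)(y).
\end{equation}
So $D_\v^2u\leq\rho$ in distributions in both cases, and $\rho$ is locally bounded. Convexity and the choices $\v=e_i,e_j$ give
\[
 \pm2\partial_{ij}u\leq\partial_{ii}u+\partial_{jj}u\leq2\rho .
\]
Hence $u\in C^{1,1}_{\mathrm{loc}}$. It follows that $\rho$ is continuous, and $\rho(0)$ is a positive multiple of $u(0)$. Finally, \eqref{eq:opt} follows from Ishii's theorem and \eqref{eq:residual}, because $S$ is a cone.
\end{proof}

Differentiating $u(x+t\one)=u(x)+t$ gives $\nabla u\cdot\one=1$ and $D^2u\,\one=0$. Therefore \eqref{eq:opt} is unchanged when $\v$ is replaced by $\one-\v$, and from now on we take $v_1=1$ in \eqref{eq:opt}. Then $\ell(\v)$ is the number of ones of $\v$.

The last preliminary is a form of the maximum principle of Bony~\cite{bony}; compare Jensen's lemma~\cite[Lemma~A.3]{cil}.

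\begin{lemma}\label{lem:contact}
Let $\Omega\subset\R^m$ be bounded and open, and let $\Phi\in C(\overline\Omega)\cap C^{1,1}_{\mathrm{loc}}(\Omega)$ satisfy $\min_{\overline\Omega}\Phi<\min_{\partial\Omega}\Phi$. Then $D^2\Phi\succeq0$ on a subset of $\Omega$ of positive measure.
\end{lemma}

\begin{proof}
For all small $p\in\R^m$, the function $\Phi(x)-p\cdot x$ has an interior minimum $x_p$, where $\nabla\Phi(x_p)=p$. The locally Lipschitz map $\nabla\Phi$ sends null sets to null sets, so the points $x_p$ do not form a null set. Outside a null set $\nabla\Phi$ is differentiable, and at such a point $x_p$ we have $D^2\Phi\succeq0$.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

Throughout this section $0<k<m$ and $\V=\V_k^m$. We select an extremal value of the Hessian and show that it must be permutation invariant. Otherwise some reflections move it, a suitable supersolution is bounded away from zero on their mirrors, and a minimum principle spreads this bound to all of $\R^m$.

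\subsection{A minimum principle}

\begin{lemma}\label{lem:min}
Let $\T$ be a set of pairs $\{i,j\}$ such that every $\v\in\V$ has $v_i\neq v_j$ for some $\{i,j\}\in\T$. Let $h\in C^{1,1}_{\mathrm{loc}}(\R^m)$ be nonnegative, with $\min_{\v\in\V}D_\v^2h\leq0$ almost everywhere. If $h\geq\delta>0$ on the hyperplanes $\{x_i=x_j\}$, $\{i,j\}\in\T$, then $h\geq\delta$ on $\R^m$.
\end{lemma}

\begin{proof}
Suppose that $h(x_0)<\delta$, and put
\[
 \Phi(x)=h(x)+\eps\sum_{\{i,j\}\in\T}|x_i-x_j|^{1/2}+\eta|x|^2,
\]
with $\eps,\eta>0$ so small that $\Phi(x_0)<\delta$ and $2k\eta<\eps^4/(4\delta^3)$. The set $\Omega=\{\Phi<\delta\}$ is open and bounded, it avoids the hyperplanes, and $\Phi=\delta$ on $\partial\Omega$. In $\Omega$ we have $0<|x_i-x_j|^{1/2}<\delta/\eps$ for $\{i,j\}\in\T$, so for every $\v\in\V$,
\[
 D_\v^2(\Phi-h)=-\frac\eps4\sum_{\{i,j\}\in\T}\frac{(v_i-v_j)^2}{|x_i-x_j|^{3/2}}+2k\eta\leq-\frac{\eps^4}{4\delta^3}+2k\eta<0 .
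\]
Thus $\min_{\v\in\V}D_\v^2\Phi<0$ almost everywhere in $\Omega$, contrary to Lemma~\ref{lem:contact}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:liouville}}

\begin{proof}
We first choose the extremal value. Define the bounded map
\[
 F=(F_\v)_{\v\in\V}:\R^m\to\R^\V,\qquad F_\v=1+A-D_\v^2w,
\]
so that $\min_\v F_\v=1$ almost everywhere. Permutations of $\{1,\dots,m\}$ act transitively on $\V$, and hence orthogonally on $\R^\V$. The symmetry of $w$ gives $F(\sigma x)=\sigma F(x)$. The essential range of $F$ is compact; let $a$ be a point of it with largest Euclidean norm. Then $\min_\v a_\v=1$, and $|F|\leq|a|$ almost everywhere. If all entries of $a$ are equal, they are equal to $1$, and the inequalities $F_\v\geq1$ and $|F|\leq|a|$ force $F_\v=1$ for all $\v$. This is the desired conclusion.

Suppose therefore that the entries of $a$ are not all equal, and let $\T$ be the set of pairs $\{i,j\}$ whose transposition does not fix $a$. For any $\v\in\V$, the transpositions of pairs with $v_i\neq v_j$ generate all permutations, so they cannot all fix $a$. Hence $\T$ satisfies the hypothesis of Lemma~\ref{lem:min}. Set
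\[
 f=|a|^2-a\cdot F=c_0+\tr(\Lambda D^2w),\qquad\Lambda=\sum_{\v\in\V}a_\v\,\v\v^T,
\]
where $c_0$ is a constant. By the choice of $a$,
\begin{equation}\label{eq:inf}
 \operatorname*{ess\,inf}_{\R^m}f=0 .
\end{equation}
On the other hand, if $\sigma$ is the transposition of a pair in $\T$, then almost everywhere
\begin{equation}\label{eq:gap}
 f(x)+f(\sigma x)=2|a|^2-(a+\sigma a)\cdot F(x)\geq|a|\bigl(2|a|-|a+\sigma a|\bigr)>0 .
\end{equation}

Next we average $f$, since it has no values on hyperplanes. The set $\V$ spans $\R^m$, because its differences include every $e_i-e_j$ and its elements are not orthogonal to $\one$. So $\Lambda$ is positive definite. Let $\xi$ be a centered Gaussian vector with covariance $2\Lambda$. The heat equation $\partial_r\E w(x+\sqrt r\xi)=\E\tr(\Lambda D^2w)(x+\sqrt r\xi)$ shows that, for $t>0$,
\begin{equation}\label{eq:ft}
 f_t(x):=\frac1t\int_0^t\E f(x+\sqrt r\,\xi)\,dr=c_0+\frac{\E w(x+\sqrt t\,\xi)-w(x)}t .
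\end{equation}
The first expression shows that $f_t\geq0$. The second shows that $f_t\in C^{1,1}$ and $D_\v^2f_t\leq(A-D_\v^2w)/t$ for $\v\in\V$. Hence $\min_{\v\in\V}D_\v^2f_t\leq0$ almost everywhere.

Finally, let $\sigma$ be the transposition of a pair in $\T$, and let $\sigma x=x$. The density of $\xi$ is at least some $\gamma>0$ on the unit ball $B$, and $\sigma B=B$. Since $f\geq0$,
\[
 \E f(x+\sqrt r\,\xi)\geq\frac\gamma2\int_B\Bigl[f(x+\sqrt r\,y)+f\bigl(\sigma(x+\sqrt r\,y)\bigr)\Bigr]dy\geq\delta,
\]
where, by \eqref{eq:gap}, the constant $\delta>0$ can be chosen independently of $x$, $r$ and $\sigma$. Thus $f_t\geq\delta$ on the hyperplanes of Lemma~\ref{lem:min}, and so $f_t\geq\delta$ on $\R^m$. As $t\downarrow0$ we have $f_t\to f$ in distributions. Therefore $f\geq\delta$ almost everywhere, which contradicts \eqref{eq:inf}.
\end{proof}

\section{Nonexistence for six or more experts}\label{sec:non}

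In Sections~\ref{sec:blowup}--\ref{sec:ray}, $(u,\rho)$ is either pair in \eqref{eq:pairs}, and $\v$ is a direction satisfying \eqref{eq:opt} with $v_1=1$ and $\ell$ ones. We will use that the average of $D_{\v'}^2w$ over $\v'\in\V_j^m$ equals
\begin{equation}\label{eq:average}
 \frac{j(m-j)\,\Delta w+j(j-1)\,D_\one^2w}{m(m-1)} .
\end{equation}
Indeed, $v_p'v_q'$ has average $j/m$ for $p=q$ and $j(j-1)/(m(m-1))$ for $p\neq q$.

\subsection{Blow-up at a tie}\label{sec:blowup}

Fix $s\geq0$, let $A=\rho(se_1)$, and let $G$ be the group of permutations fixing $se_1$. Define
\[
 w_r(x)=r^{-2}\bigl[u(se_1+rx)-u(se_1)-r\nabla u(se_1)\cdot x\bigr].
\]

\begin{lemma}\label{lem:blowup}
Along a sequence $r\downarrow0$, the functions $w_r$ converge locally uniformly to a $G$-invariant function $w$ with Lipschitz gradient. It satisfies $w(x+t\one)=w(x)$ and, almost everywhere,
\begin{equation}\label{eq:limit}
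 D_{\v'}^2w\leq A\quad\text{for all }\v'\in\{0,1\}^n,\qquad\max_{\sigma\in G}D_{\sigma\v}^2w=A .
\end{equation}
\end{lemma}

\begin{proof}
Each $w_r$ is $G$-invariant, is constant along $\one$, and vanishes to first order at $0$. Its Hessian $D^2u(se_1+rx)$ is bounded on $\{|x|<1/r\}$ uniformly in $r$. The Arzel\`a--Ascoli theorem gives the limit $w$, and \eqref{eq:ineq} passes to the limit in distributions because $\rho$ is continuous. Let $K=S$ if $s=0$, and $K=\{x_2>\cdots>x_n\}$ if $s>0$. For small $r$, the map $x\mapsto se_1+rx$ sends any given compact subset of $K$ into $S$, so \eqref{eq:opt} gives $D_\v^2w=A$ in $K$. Hence $D_{\sigma\v}^2w=A$ in $\sigma K$, and these sets cover $\R^n$ up to a null set.
\end{proof}

\subsection{The origin}\label{sec:origin}

\begin{proposition}\label{prop:origin}
We have $\ell<n$ and $|n-2\ell|\leq1$.
\end{proposition}

\begin{proof}
Take $s=0$, so that $A>0$ and $G$ contains all permutations. Since $D_\one^2w=0$, \eqref{eq:limit} rules out $\v=\one$. Theorem~\ref{thm:liouville} therefore applies with $(m,k)=(n,\ell)$, and $D_{\v'}^2w=A$ for all $\v'\in\V_\ell^n$. By \eqref{eq:average} and \eqref{eq:limit},
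\[
 j(n-j)\,\Delta w\leq n(n-1)A=\ell(n-\ell)\,\Delta w\qquad(0\leq j\leq n).
\]
Thus $\Delta w>0$, and $j=\ell$ maximizes $j(n-j)$.
\end{proof}

\subsection{The one-leader ray}\label{sec:ray}

\begin{proposition}\label{prop:ray}
If $\ell\geq3$, there is a constant $\theta\in[0,1)$ such that
\begin{equation}\label{eq:ode}
 g''(s)\leq\theta\,\rho(se_1)\quad\text{for almost every }s>0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $m=n-1$ and $k=n-\ell$, so that $1\leq k\leq m-2$. Take $s>0$ at which $g'$ is differentiable, and let $\tilde w(z)=w(0,z)$ for $z\in\R^m$. This function is permutation invariant, and $w(x)=\tilde w(x_2-x_1,\dots,x_n-x_1)$. The complements of the directions $\sigma\v$, $\sigma\in G$, are exactly the vectors $(0,\v')$ with $\v'\in\V_k^m$. So \eqref{eq:limit} says that $D_{\v'}^2\tilde w\leq A$ for all $\v'\in\{0,1\}^m$, and that $\tilde w$ satisfies the hypothesis of Theorem~\ref{thm:liouville}. Applying that theorem, and then \eqref{eq:average} with $j=k$ and with $j=m-1$, we obtain
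\begin{align*}
 k(m-k)\,\Delta\tilde w+k(k-1)\,D_\one^2\tilde w&=m(m-1)A,\\
 \Delta\tilde w+(m-2)\,D_\one^2\tilde w&\leq mA .
\end{align*}
Eliminating $\Delta\tilde w$ gives $k(m-1)(m-k-1)D_\one^2\tilde w\leq m(k-1)(m-k-1)A$. Since $m-k-1>0$, almost everywhere
\[
 D_\one^2\tilde w\leq\theta A,\qquad\theta=\frac{1-1/k}{1-1/m}\in[0,1).
\]
Hence $\tilde w(z+\one)+\tilde w(z-\one)-2\tilde w(z)\leq\theta A$ for almost every $z$, and by continuity for $z=0$. Because $u(s,t,\dots,t)=s+g(s-t)$ for $t\leq s$, the left side at $z=0$ equals
\[
 \lim_{r\downarrow0}\frac{g(s-r)+g(s+r)-2g(s)}{r^2}=g''(s).\qedhere
\]
\end{proof}

\subsection{The contradiction}\label{sec:contradiction}

Inequality \eqref{eq:ode} makes $g$ decay more slowly than Lemma~\ref{lem:tail} permits.

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:non}]
Let $\v$ satisfy \eqref{eq:fixed}. Then \eqref{eq:opt} holds with $u=u_n$, and Proposition~\ref{prop:origin} gives $|n-2\ell|\leq1$. Suppose that $\ell\geq3$, and choose $\mu$ with $\sqrt{2\theta}<\mu<\sqrt2$. Here $\rho(se_1)=2g(s)\geq0$, so \eqref{eq:ode} gives $g''\leq\mu^2g$. Thus the locally Lipschitz function $e^{-\mu s}(g'+\mu g)$ is nonincreasing. It tends to zero at infinity because $g$ is Lipschitz, so it is nonnegative. It follows that
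\[
 g(s)\geq g(0)\,e^{-\mu s},
\]
which contradicts Lemma~\ref{lem:tail} with $\lambda\in(\mu,\sqrt2)$. Hence $\ell\leq2$, and $n\leq2\ell+1\leq5$.
\end{proof}

\section{The finite-horizon problem}\label{sec:finite}

Propositions~\ref{prop:origin} and~\ref{prop:ray} already cover $u=\Theta$, so only the integration of \eqref{eq:ode} changes.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $n\geq6$ and that $\v$ satisfies \eqref{eq:parfixed} in one of the stated senses. By Proposition~\ref{prop:reg}, \eqref{eq:opt} holds with $u=\Theta$. Proposition~\ref{prop:origin} gives $\ell\geq3$, so \eqref{eq:ode} holds. The function
\[
 p(s)=\rho(se_1)=g(s)-sg'(s)
\]
is locally Lipschitz and satisfies $p'=-sg''\geq-\theta sp$. Therefore $p(s)\geq g(0)e^{-\theta s^2/2}$. Since $(g/s)'=-p/s^2$ and $g\geq0$,
\[
 \frac{g(s)}s\geq\int_s^{s+1}\frac{p(r)}{r^2}\,dr\geq\frac{g(0)}{(s+1)^2}\,e^{-\theta(s+1)^2/2}.
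\]
As $\theta<1$ and $g(0)>0$, this contradicts Lemma~\ref{lem:tail} for large $s$.
\end{proof}

\end{document}
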